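\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\id}{id}
\renewcommand{\phi}{\varphi}
\newcommand{\ee}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sph}{S^{n-1}_{\RR,\ee}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symmetries of $\ee$-independence via creation operators]{Quantum symmetries of $\ee$-independence via creation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speicher and Weber proved a weak de Finetti theorem for mixtures of classical and free independence: identically distributed $\ee$-independent variables are invariant under the quantum group $S_n^\ee$, and under three larger quantum groups if suitable free cumulants vanish. We give a short and self-contained proof of all four statements, without partitions. The variables are modelled by creation operators whose vacuum moments are determined by a single commutation rule, and the relations of the quantum groups say precisely that this rule is preserved. We also shorten the computation of the quantum symmetry group of the $\ee$-sphere.
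\end{abstract}

\maketitle

\section{Introduction}

Let $\ee$ be a symmetric $n\times n$ matrix with entries in $\{0,1\}$ and vanishing diagonal. M\l otkowski \cite{Mlo}, and later Speicher and Wysocza\'nski \cite{SpW}, attached to it a notion of independence for variables $x_1,\ldots,x_n$, in which two variables $x_i$ and $x_j$ with $i\neq j$ are
\begin{itemize}
\item commuting and classically independent if $\ee_{ij}=1$,
\item and free if $\ee_{ij}=0$.
\end{itemize}
For free variables, the distributional symmetries are described by the quantum permutation group $S_n^+$ and its relatives \cite{KS,BCS}. Speicher and Weber \cite{SW} found the counterparts for general $\ee$. They impose the following relations $\mathring R^\ee$ on the generators: $u_{ik}$ and $u_{jl}$ commute if $\ee_{ij}=\ee_{kl}=1$, and $u_{ik}u_{jl}=0$ if $\ee_{ij}\neq\ee_{kl}$. As $\ee$ is symmetric, these amount to one identity:
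\begin{equation}\label{Ring}
\ee_{ij}\,u_{ik}u_{jl}=\ee_{kl}\,u_{jl}u_{ik}\qquad\text{for all }i,j,k,l.
\end{equation}

The proof of invariance in \cite{SW}, the only one we know of, starts from the moment-cumulant formula for $\ee$-independence of \cite{SpW}. Each partition in that formula is then turned into an intertwiner by an algorithm that removes crossings. This requires an extremal argument to locate a suitable crossing, as well as proofs of termination and correctness \cite[Lemma 8.7, Prop.~8.8]{SW}.

We use neither the formula nor the algorithm. We write the variables as polynomials in operators $\ell_i$ and $\ell_i^*$ satisfying:
\begin{equation}\label{Wick}
\ell_i^*\ell_j=\delta_{ij}+\ee_{ij}\,\ell_j\ell_i^*
\end{equation}
This rule determines all vacuum moments. By \eqref{Ring} and orthogonality of $u$, the operators $L_j=\sum_i\ell_i\otimes u_{ij}$ obey it as well. Hence they have the same moments, and the theorem follows.

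The tools are classical. Rule \eqref{Wick} is a case of the $q_{ij}$-relations of Bo\.zejko and Speicher \cite{BoS}. The $\ell_i$ generate the Toeplitz algebra of a right-angled Artin monoid, studied by Crisp and Laca \cite{CL}; see Magee and Thomas \cite{MT} for the associated semicircular systems. Computing vacuum moments by reordering is Wick's method, for which we refer to \cite{JSW}. The formula for $L_j$ is the usual one for quantum group actions on Cuntz algebras \cite{KNW}, and the model for a single variable is due to Voiculescu \cite{Voi}. Our contribution is to combine them into a proof of the theorem of \cite{SW}.

\section{Main results}

Our main purpose is a new proof of the following theorem, which is \cite[Thm.~2.3 and Thm.~9.6]{SW}. The quantum groups in it are defined in Section \ref{SectSym}.

\begin{theorem}[Thm.~\ref{deFinetti}]
The distribution of identically distributed $\ee$-independent variables is invariant under $S_n^\ee$. It is invariant under $H_n^\ee$, $\mathring B_n^\ee$ or $\mathring O_n^\ee$ if the variables are even, shifted semicircular or centered semicircular, respectively.
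\end{theorem}

The other two main results of that article, \cite[Thm.~2.1 and Thm.~2.2]{SW}, concern the $\ee$-sphere. We reprove them in Section \ref{SectSphere}, which can be read separately.

\begin{theorem}[Thm.~\ref{Action}, Prop.~\ref{Distinct}]
The quantum group $O_n^\ee$ acts maximally on the $\ee$-sphere. Each of these two objects, together with its generators, determines $\ee$. Both are noncommutative unless all off-diagonal entries of $\ee$ are one.
\end{theorem}

\section{Preliminaries on $\ee$-independence}

A noncommutative probability space $(A,\phi)$ is a unital complex algebra with a unital linear functional. Neither positivity nor selfadjointness of the variables will be needed.

\begin{definition}[\cite{Mlo,SpW}]
A multi-index $(i(1),\ldots,i(d))$ is \emph{reduced} if, whenever $p<r$ and $i(p)=i(r)$, some $q$ with $p<q<r$ satisfies $i(q)\neq i(p)$ and $\ee_{i(p)i(q)}=0$. Unital subalgebras $A_1,\ldots,A_n\subset A$ are \emph{$\ee$-independent} if
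\begin{itemize}
\item[(i)] $A_i$ commutes with $A_j$ whenever $\ee_{ij}=1$,
\item[(ii)] and $\phi(b_1\cdots b_d)=0$ whenever $d\geq1$, the multi-index $i$ is reduced, and $b_r\in A_{i(r)}\cap\ker\phi$ for all $r$.
\end{itemize}
Variables are called $\ee$-independent if the unital algebras they generate are.
\end{definition}

The next lemma is the usual centering argument, compare \cite[Sect.~3]{SpW}.

\begin{lemma}\label{Unique}
For $\ee$-independent variables $x_1,\ldots,x_n$, the mixed moments of order at most $d$ are determined by $\ee$ and the numbers $\phi(x_i^m)$ with $m\leq d$.
\end{lemma}
\begin{proof}
We use induction on the order. Write a given monomial as $x_{i(1)}^{m_1}\cdots x_{i(t)}^{m_t}$ with all $m_r\geq 1$. If $i$ is not reduced, then (i) allows us to merge two powers of the same variable, which lowers $t$. So we may assume that $i$ is reduced, and (ii) gives:
\[\phi\Big(\big(x_{i(1)}^{m_1}-\phi(x_{i(1)}^{m_1})\big)\cdots\big(x_{i(t)}^{m_t}-\phi(x_{i(t)}^{m_t})\big)\Big)=0\]
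Multiplying out expresses the given moment through the $\phi(x_{i(r)}^{m_r})$ and mixed moments of lower order.
\end{proof}

The \emph{free cumulants} $\kappa_1,\kappa_2,\ldots$ of a single variable $x$ with moments $\mu_d=\phi(x^d)$ are defined by the following recursion, see \cite{NS}:
\begin{equation}\label{Cum}
\mu_d=\sum_{s=1}^d\kappa_s\sum_{\substack{d_1,\ldots,d_s\geq0\\ d_1+\ldots+d_s=d-s}}\mu_{d_1}\cdots\mu_{d_s}\qquad(d\geq1)
\end{equation}
In particular, $\kappa_1,\ldots,\kappa_d$ determine $\mu_1,\ldots,\mu_d$.

\section{The $\ee$-Fock space}\label{SectFock}

The material of this section is essentially known, see the references in the introduction. We include the proofs, which are short.

Let $M$ be the monoid of words in the letters $a_1,\ldots,a_n$, where neighbouring letters $a_i$ and $a_j$ may be exchanged if $\ee_{ij}=1$. Let $\cF$ be the inner product space with orthonormal basis $M$, and let $\Omega\in M$ be the empty word.

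\begin{definition}
A letter $a_i$ is \emph{accessible} in a word $w$ if it occurs in $w$ and every letter $a_j$ in front of its first occurrence has $\ee_{ij}=1$. We define operators on $\cF$ by:
\[\ell_iw:=a_iw,\qquad
\ell_i^*w:=\begin{cases}w\text{ with its first $a_i$ deleted}&\text{if $a_i$ is accessible}\\0&\text{otherwise}\end{cases}\]
Let $\cT$ be the unital algebra generated by all of them, and $\cT_i$ the one generated by $\ell_i$ and $\ell_i^*$. The \emph{vacuum state} on $\cT$ is $\omega(T):=\langle T\Omega,\Omega\rangle$.
\end{definition}

Exchanging two neighbouring commuting letters does not affect accessibility, and the word left after the deletion either stays the same or undergoes the same exchange. Thus $\ell_i^*$ is well defined. For $v,w\in M$ we have $\ell_i^*w=v$ if and only if $w=a_iv$, so $\ell_i^*$ is the adjoint of $\ell_i$. Moreover, $\ell_i^*(a_jw)$ equals $w$ if $i=j$, equals $a_j\ell_i^*w$ if $\ee_{ij}=1$, and vanishes otherwise. This is rule \eqref{Wick}. Finally, $\ell_i^*\Omega=0$ yields:
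\begin{equation}\label{Vac}
\omega(\ell_iT)=\omega(T\ell_i^*)=0\qquad\text{for all }T\in\cT.
\end{equation}

\begin{lemma}\label{Indep}
The algebras $\cT_1,\ldots,\cT_n$ are $\ee$-independent in $(\cT,\omega)$.
\end{lemma}
\begin{proof}
If $\ee_{ij}=1$, then $\ell_i$ commutes with $\ell_j$, and by \eqref{Wick} so does $\ell_i^*$. Taking adjoints, we obtain (i).

Since $\ell_i^*\ell_i=1$, the algebra $\cT_i$ is spanned by the elements $\ell_i^p(\ell_i^*)^q$. By \eqref{Vac}, those with $p+q>0$ span $\cT_i\cap\ker\omega$. For (ii), we may therefore take $i$ reduced and $b_r=\ell_{i(r)}^{p_r}(\ell_{i(r)}^*)^{q_r}$ with $p_r+q_r>0$. If all $q_r$ vanish, then $\omega(b_1\cdots b_d)=0$ by \eqref{Vac}. Otherwise let $r$ be maximal with $q_r>0$. Then
\[b_{r+1}\cdots b_d\,\Omega=a_{i(r+1)}^{p_{r+1}}\cdots a_{i(d)}^{p_d}\]
with all exponents positive. As $i$ is reduced, $a_{i(r)}$ is not accessible in this word. Hence $b_r\cdots b_d\,\Omega=0$.
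\end{proof}

\begin{lemma}[\cite{Voi}]\label{Model}
For $c_1,\ldots,c_d\in\CC$, the free cumulants of $X=\ell_i^*+\sum_{s=1}^dc_s\ell_i^{s-1}$ are $c_1,\ldots,c_d,0,0,\ldots$
\end{lemma}
\begin{proof}
On the span of the words $a_i^h$, $h\geq0$, the operator $\ell_i$ is the one-sided shift. So $\omega(X^m)$ is the total weight of all walks of length $m$ from $0$ to $0$ on the nonnegative integers, where a step $-1$ has weight $1$ and a step $s-1\geq0$ has weight $c_s$. The first step of such a walk leads to some level $s-1$. Remove this step and the $s-1$ steps by which the walk afterwards first arrives at the levels $s-2,\ldots,0$. What remains is an arbitrary sequence of $s$ translated walks of the same kind, of total length $m-s$. Thus \eqref{Cum} holds with the $c_s$ as cumulants.
\end{proof}

\section{Symmetries of $\ee$-independence}\label{SectSym}

A matrix $u=(u_{ij})$ with selfadjoint entries is \emph{orthogonal} if $\sum_iu_{ik}u_{il}=\sum_iu_{ki}u_{li}=\delta_{kl}$ for all $k,l$.

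\begin{definition}[\cite{SW}]
Let $C(\mathring O_n^\ee)$ be the universal unital $C^*$-algebra generated by the selfadjoint entries of an orthogonal $n\times n$ matrix $u$ satisfying \eqref{Ring}. We consider three of its quotients.
\begin{itemize}
\item[(i)] In $C(\mathring B_n^\ee)$, every row and every column of $u$ has sum $1$.
\item[(ii)] In $C(H_n^\ee)$, the product of two entries in different positions of one row, or of one column, is zero.
\item[(iii)] In $C(S_n^\ee)$, the $u_{ij}$ are projections, and (i) and (ii) hold.
\end{itemize}
Let $G$ be one of these four quantum groups. The distribution of $x_1,\ldots,x_n$ is \emph{invariant under $G$} if for all $d\geq1$ and all $j(1),\ldots,j(d)$:
\[\sum_{i(1),\ldots,i(d)}\phi(x_{i(1)}\cdots x_{i(d)})\,u_{i(1)j(1)}\cdots u_{i(d)j(d)}=\phi(x_{j(1)}\cdots x_{j(d)})\,1\]
\end{definition}

Projections with sum $1$ are mutually orthogonal, so in (iii) both (ii) and the orthogonality of $u$ follow from the other conditions. Thus $S_n^\ee$ is the quantum group of \cite{SW}, which is Bichon's quantum automorphism group \cite{Bic} of the graph with adjacency matrix $\ee$.

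For $G$ as above, we work in the algebraic tensor product $\cT\otimes C(G)$ and put:
\[L_j:=\sum_i\ell_i\otimes u_{ij},\qquad L_j^*=\sum_i\ell_i^*\otimes u_{ij},\qquad E:=\omega\otimes\id\]
The next proposition is the only place where \eqref{Ring} is used.

\begin{proposition}\label{Key}
For every noncommutative polynomial $P$ in $2n$ variables:
\[E\big(P(L_1,L_1^*,\ldots,L_n,L_n^*)\big)=\omega\big(P(\ell_1,\ell_1^*,\ldots,\ell_n,\ell_n^*)\big)\,1\]
\end{proposition}
\begin{proof}
By \eqref{Wick}, orthogonality and \eqref{Ring}:
\begin{align*}
L_k^*L_l&=1\otimes\sum_iu_{ik}u_{il}+\sum_{i,j}\ell_j\ell_i^*\otimes\ee_{ij}u_{ik}u_{jl}\\
&=\delta_{kl}+\ee_{kl}\sum_{i,j}\ell_j\ell_i^*\otimes u_{jl}u_{ik}
=\delta_{kl}+\ee_{kl}L_lL_k^*
\end{align*}
So both families obey rule \eqref{Wick}. Use it to move the starred letters of $P$ to the right of the unstarred ones. For both families, this turns $P$ into the same constant $c$ plus a linear combination of monomials that begin with an unstarred letter or end with a starred one. By \eqref{Vac}, such monomials are annihilated by $\omega$ and by $E$, respectively. Hence both sides equal $c1$.
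\end{proof}

\begin{theorem}\label{deFinetti}
Let $x_1,\ldots,x_n$ be $\ee$-independent and identically distributed, with common free cumulants $\kappa_s$. Their distribution is invariant under
\begin{itemize}
\item[(a)] $S_n^\ee$, without any further assumption,
\item[(b)] $H_n^\ee$, if $\kappa_s=0$ for all odd $s$,
\item[(c)] $\mathring B_n^\ee$, if $\kappa_s=0$ for all $s>2$,
\item[(d)] $\mathring O_n^\ee$, if $\kappa_s=0$ for all $s\neq2$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: Passing to the Fock space.}

Fix $d$, and put $f(z):=\sum_{s=1}^d\kappa_sz^{s-1}$ and $X_i:=\ell_i^*+f(\ell_i)$. The $X_i$ are $\ee$-independent by Lemma \ref{Indep}, and their first $d$ moments are those of the $x_i$ by Lemma \ref{Model}. By Lemma \ref{Unique}, the two families have the same mixed moments of order $d$.

\emph{Step 2: We have $\sum_iX_i\otimes u_{ij}=L_j^*+f(L_j)$.}

It suffices to show that
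\[\sum_i\ell_i^{s-1}\otimes u_{ij}=L_j^{s-1}\qquad\text{whenever }\kappa_s\neq0.\]
For $s=2$ this is the definition of $L_j$. For $s=1$ it reads $\sum_iu_{ij}=1$, which holds in the relevant cases (a) and (c). Values $s>2$ only occur in (a) and (b). There, products of different entries of a column vanish, so:
\[L_j^{s-1}=\sum_i\ell_i^{s-1}\otimes u_{ij}^{s-1}\]
It remains to note that $u_{ij}^{s-1}=u_{ij}$. In (a), $u_{ij}$ is a projection. In (b), $s$ is even and $u_{ij}^3=u_{ij}\sum_ku_{kj}^2=u_{ij}$.

\emph{Step 3: Invariance.}

We apply Step 1, Step 2, Proposition \ref{Key}, and Step 1 again:
\begin{align*}
\sum_{i(1),\ldots,i(d)}&\phi(x_{i(1)}\cdots x_{i(d)})\,u_{i(1)j(1)}\cdots u_{i(d)j(d)}\\
&=E\Big(\Big(\sum_iX_i\otimes u_{ij(1)}\Big)\cdots\Big(\sum_iX_i\otimes u_{ij(d)}\Big)\Big)\\
&=E\Big(\big(L_{j(1)}^*+f(L_{j(1)})\big)\cdots\big(L_{j(d)}^*+f(L_{j(d)})\big)\Big)\\
&=\omega(X_{j(1)}\cdots X_{j(d)})\,1\\
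&=\phi(x_{j(1)}\cdots x_{j(d)})\,1\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{Why}
The proof also explains the relations $\mathring R^\ee$. For an arbitrary orthogonal matrix $u$, the computation in Proposition \ref{Key} gives:
\[L_k^*L_l-\delta_{kl}-\ee_{kl}L_lL_k^*=\sum_{i,j}\ell_j\ell_i^*\otimes(\ee_{ij}u_{ik}u_{jl}-\ee_{kl}u_{jl}u_{ik})\]
The $\ell_j\ell_i^*$ act as matrix units on the span of $a_1,\ldots,a_n$, so they are linearly independent. Hence $\mathring O_n^\ee$ is the largest quantum subgroup of $O_n^+$ preserving \eqref{Wick}. A different description of $\mathring O_n^\ee$ as a symmetry group, based on tuples of spherical vectors, is due to Simeng Wang \cite{Wan}.
\end{remark}

\begin{remark}
It is suggested in \cite[Rem.~9.7]{SW} that the hypotheses of the theorem could be relaxed. Indeed, $x_i$ and $x_j$ need to have the same distribution only if $u_{ij}\neq0$ in $C(G)$, provided that each variable satisfies the respective cumulant condition. With $X_i=\ell_i^*+f_i(\ell_i)$, we then have $f_i(\ell_i)\otimes u_{ij}=f_j(\ell_i)\otimes u_{ij}$. So Step 2 yields $L_j^*+f_j(L_j)$, and the rest of the proof is unchanged.
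\end{remark}

\section{The $\ee$-sphere and the quantum group $O_n^\ee$}\label{SectSphere}

Following \cite{SW}, let $C(\Sph)$ be the universal unital $C^*$-algebra generated by selfadjoint elements $x_1,\ldots,x_n$ with $\sum_ix_i^2=1$ and with $x_ix_j=x_jx_i$ for $\ee_{ij}=1$. Let $C(O_n^\ee)$ be the one generated by the selfadjoint entries of an orthogonal matrix $u$ subject to the relations $R^\ee$:
\[u_{ik}u_{jl}=u_{jl}u_{ik},\qquad u_{ik}u_{jl}=u_{jk}u_{il},\qquad u_{ik}u_{jl}=u_{il}u_{jk}\]
These are required for $(\ee_{ij},\ee_{kl})=(1,1)$, $(1,0)$ and $(0,1)$, respectively.

We treat all relations at once in matrix form, in the spirit of Manin's approach to quadratic algebras \cite{Man}. Let $\sigma$ be the involution on pairs of indices that swaps $(k,l)$ and $(l,k)$ if $\ee_{kl}=1$ and fixes all other pairs. Let $F$ be its permutation matrix; it appears as an intertwiner in \cite[Sect.~10.1]{SW}. Define a matrix $W$, a column $\xi$ and elements $x_{(k,l)}$ by:
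\[W_{(i,j),(k,l)}:=u_{ik}u_{jl},\qquad\xi_{(k,l)}:=\delta_{kl},\qquad x_{(k,l)}:=x_kx_l\]
Then $R^\ee$ reads $FWF=W$, that is, $FW=WF$. Orthogonality reads $\xi^tW=\xi^t$ and $W\xi=\xi$. These equations pass to the matrix with entries $\sum_rW_{pr}\otimes W_{rq}$, so $O_n^\ee$ is a compact matrix quantum group.

From now on, $B$ is a unital $C^*$-algebra, and $a,b\in M_2(\CC)$ are anticommuting selfadjoint unitaries.

\begin{lemma}\label{Quad}
The $x_k$ are linearly independent. A row $c=(c_q)$ with entries in $B$, indexed by pairs, satisfies $\sum_qc_q\otimes x_q=0$ if and only if $c(1+F)=0$.
\end{lemma}
\begin{proof}
The condition $c(1+F)=0$ means $c_q+c_{\sigma q}=0$ for all $q$. It is sufficient because $x_{\sigma q}=x_q$. For necessity we use three representations, in which all unnamed generators go to zero. The character $x_k\mapsto1$ gives $c_{(k,k)}=0$, and it also proves the linear independence. For $k\neq l$, the character $x_k,x_l\mapsto1/\sqrt2$ then gives $c_{(k,l)}+c_{(l,k)}=0$. If in addition $\ee_{kl}=0$, the representation $x_k\mapsto a/\sqrt2$, $x_l\mapsto b/\sqrt2$ gives $c_{(k,l)}-c_{(l,k)}=0$, so both entries vanish.
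\end{proof}

\begin{theorem}\label{Action}
Let $u\in M_n(B)$. The formulas
\[\alpha(x_i)=\sum_ku_{ik}\otimes x_k,\qquad\beta(x_i)=\sum_ku_{ki}\otimes x_k\]
define unital $^*$-homomorphisms $\alpha,\beta:C(\Sph)\to B\otimes C(\Sph)$ if and only if $u$ satisfies the relations of $C(O_n^\ee)$. Hence $O_n^\ee$ acts on the $\ee$-sphere by these formulas, and every compact matrix quantum group acting by them is a quantum subgroup of $O_n^\ee$.
\end{theorem}
\begin{proof}
Put $y_i:=\sum_ku_{ik}\otimes x_k$. By Lemma \ref{Quad}, the $y_i$ are selfadjoint if and only if the $u_{ik}$ are. Writing $y_{(i,j)}:=y_iy_j$, we have $y_p=\sum_qW_{pq}\otimes x_q$. By the same lemma, the remaining relations $y_p=y_{\sigma p}$ and $\sum_p\xi_py_p=\sum_q\xi_q1\otimes x_q$ of the sphere are equivalent to:
\[(1-F)W(1+F)=0,\qquad(\xi^tW-\xi^t)(1+F)=0\]
Passing from $\alpha$ to $\beta$ transposes $W$, so the conditions for $\beta$ are:
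\[(1+F)W(1-F)=0,\qquad(1+F)(W\xi-\xi)=0\]
Subtracting the two equations on the left gives $FW=WF$. Conversely, $FW=WF$ implies both of them, as $F^2=1$. Given $FW=WF$ and $F\xi=\xi$, the two equations on the right become $\xi^tW=\xi^t$ and $W\xi=\xi$.
\end{proof}

\begin{proposition}\label{Distinct}
Let $k\neq l$. The generators $x_k,x_l\in C(\Sph)$ commute if and only if $\ee_{kl}=1$, and the same holds for $u_{kk},u_{ll}\in C(O_n^\ee)$. In particular, no isomorphism between the algebras of two different matrices $\ee$ maps generators to the corresponding generators.
\end{proposition}
\begin{proof}
For $\ee_{kl}=1$, commutation is a defining relation. Let $\ee_{kl}=0$. For the sphere, use the third representation in Lemma \ref{Quad}. For $O_n^\ee$, send $u$ to the diagonal matrix with entries $z_k=a$, $z_l=b$, and $z_i=1$ otherwise. This matrix is orthogonal, and $W$ is diagonal with entries $z_iz_j$. Since $z_iz_j=z_jz_i$ whenever $\ee_{ij}=1$, we have $FWF=W$.
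\end{proof}

It follows that the $\ee$-sphere lies strictly between the classical sphere and the free one as soon as both $0$ and $1$ occur off the diagonal of $\ee$.

\section{Open questions}

Two questions from \cite{SW} are not touched by our argument. The first asks for a converse of Theorem \ref{deFinetti}, which would derive a conditional form of $\ee$-independence from invariance. The second asks for an analogue of the theorem for $O_n^\ee$ in place of $\mathring O_n^\ee$. By Remark \ref{Why}, a proof of such an analogue along the present lines would need a commutation rule other than \eqref{Wick}.

\begin{thebibliography}{KNW92}

\bibitem[BCS12]{BCS} T.~Banica, S.~Curran and R.~Speicher, \emph{De Finetti theorems for easy quantum groups}, Ann. Probab. 40 (2012), 401--435.

\bibitem[Bic03]{Bic} J.~Bichon, \emph{Quantum automorphism groups of finite graphs}, Proc. Amer. Math. Soc. 131 (2003), 665--673.

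\bibitem[BS94]{BoS} M.~Bo\.zejko and R.~Speicher, \emph{Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces}, Math. Ann. 300 (1994), 97--120.

\bibitem[CL02]{CL} J.~Crisp and M.~Laca, \emph{On the Toeplitz algebras of right-angled and finite-type Artin groups}, J. Aust. Math. Soc. 72 (2002), 223--245.

\bibitem[JSW95]{JSW} P.~E.~T.~J\o rgensen, L.~M.~Schmitt and R.~F.~Werner, \emph{Positive representations of general commutation relations allowing Wick ordering}, J. Funct. Anal. 134 (1995), 33--99.

\bibitem[KNW92]{KNW} Y.~Konishi, M.~Nagisa and Y.~Watatani, \emph{Some remarks on actions of compact matrix quantum groups on $C^*$-algebras}, Pacific J. Math. 153 (1992), 119--127.

\bibitem[KS09]{KS} C.~K\"ostler and R.~Speicher, \emph{A noncommutative de Finetti theorem: invariance under quantum permutations is equivalent to freeness with amalgamation}, Comm. Math. Phys. 291 (2009), 473--490.

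\bibitem[Man88]{Man} Yu.~I.~Manin, \emph{Quantum groups and non-commutative geometry}, Centre de Recherches Math\'ematiques, Montr\'eal, 1988.

\bibitem[M\l o04]{Mlo} W.~M\l otkowski, \emph{$\Lambda$-free probability}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 7 (2004), 27--41.

\bibitem[MT23]{MT} M.~Magee and J.~Thomas, \emph{Strongly convergent unitary representations of right-angled Artin groups}, arXiv:2308.00863.

\bibitem[NS06]{NS} A.~Nica and R.~Speicher, \emph{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

\bibitem[SWe16]{SW} R.~Speicher and M.~Weber, \emph{Quantum groups with partial commutation relations}, arXiv:1603.09192. Our numbering refers to the version of March 2016.

\bibitem[SWy16]{SpW} R.~Speicher and J.~Wysocza\'nski, \emph{Mixtures of classical and free independence}, arXiv:1603.08758.

\bibitem[Voi86]{Voi} D.~Voiculescu, \emph{Addition of certain non-commuting random variables}, J. Funct. Anal. 66 (1986), 323--346.

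\bibitem[Wan18]{Wan} Simeng Wang, \emph{Quantum symmetries on noncommutative complex spheres with partial commutation relations}, arXiv:1807.03080.

\end{thebibliography}

\end{document}
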